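# Join arcs and their forced continuations, with an application to multi-safe walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A walk in a strongly connected graph is *multi-safe* if no set of closed walks can cover the nodes without traversing it. For a graph with $n$ nodes and $m$ arcs, Cairo, Khan, Rizzi, Schmidt, Tomescu and Zirondelli (STACS 2023) proved that the maximal multi-safe walks can be identified in $O(mn)$ time and listed in $O(mn+o)$ time, where the output length $o$ is $O(n^3)$. Their proof first lists a larger family of walks, then maintains a decomposition of the graph along each of them, and finally removes redundant walks with a suffix tree.

We give a short proof that uses only graph search and strongly connected components. It rests on one observation: after entering a node of in-degree at least two through an arc $e$, a multi-safe walk must follow any chosen cycle through that node that avoids $e$. One search then determines how far it can go.

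The proof also strengthens the theorem. There are at most $2n-2$ maximal multi-safe walks, their total length is $O(n^2)$, and they can be listed explicitly in $O(mn)$ time.

## 1 Introduction

### 1.1 Motivation

In a strongly connected graph, a closed walk that visits a given node may have no choice but to traverse certain routes. Such routes matter in genome assembly. There, a sample of circular genomes is modelled as a set of closed walks covering a graph, and only the routes common to all such sets can be reported with certainty [6, 9].

The known algorithms obtain these routes indirectly. They solve the problem for a *single* covering closed walk, and then test which parts of its solution remain valid for *sets* of closed walks. In this paper we show that the problem for sets has a much shorter direct solution.

### 1.2 Overview of forced walks

As in [1], $G=(V,E)$ is a strongly connected directed graph that is not a cycle. It has $n$ nodes and $m\ge n$ arcs, and self-loops are allowed. A *join* is a node of in-degree at least two, and a *join arc* is an arc whose head is a join.

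We say that a node $v$ *forces* a walk $W$ if $W$ occurs in every closed walk through $v$. For an arc $e$, let
$$T(e)=\{v\in V : v \text{ lies on no cycle of } G-e\}.$$

A walk has no choices up to its first join arc, since each node it enters until then has only one incoming arc. From that arc on, forced walks have the following description.

**Theorem 1 (Prefix property).** *Let $e=(x,y)$ be a join arc and let $P$ be a walk starting in $y$. A node $v$ forces $eP$ if and only if $v\in T(e)$ and $P$ is a prefix of every $y$-$v$ walk in $G-e$.*

Since $y$ is a join, it lies on a cycle $Z$ of $G-e$. A $y$-$v$ walk may begin by going around $Z$, so $P$ has to follow $Z$, whichever node $v$ forces it. This makes the continuation of $e$ both unique and easy to compute.

### 1.3 Application to multi-safe walks

**Background.** A *cover* of $G$ is a set of closed walks, each with at least one arc, that together contain every node.

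**Definition 2 (Multi-safe walk [1, 6]).** A walk is *multi-safe* if every cover has a member in which it occurs. It is *maximal* if it is not a subwalk of a longer multi-safe walk.

Obscura Acosta, Mäkinen and Tomescu [6] listed the maximal multi-safe walks in $O(m^2+n^3)$ time. Cairo et al. [1, Theorem 6] improved this to $O(mn)$ for identifying them and $O(mn+o)$ for listing them, with output length $o\in O(n^3)$.

Their proof starts from the *omnitigs* of [9], the walks common to all arc-covering closed walks. It uses the omnitig enumeration of [3], a counting result from [4], the strong bridge algorithm of [5], and suffix trees. To these it adds a theory of cut paths and their remainder structures, which are maintained under a sliding window. The hydrostructure framework [2] obtains an $O(mn)$ bound for arc covers, also starting from omnitigs.

**Safety-related previous works.** Several of our ingredients have appeared before, although we prove all that we use.

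- Certifying multi-safety by a single node is due to [6], and $T(e)$ is essentially the certificate set of an arc used there. The same principle underlies the safe sequences of [7].
- For omnitigs, the uniqueness of the continuation after a join arc is known from [3] and from the Y-intersection and Extension Properties of [4]. The idea of reading the continuation off a closed path through a sibling arc goes back to [3].
- Reusing one search for all prefixes of a walk is an idea of [1, 2].
- Lemma 10 is the standard argument bounding the number of strong bridges [5].

Our contribution is Theorem 1, which lets us compute multi-safe walks without passing through omnitigs, and a direct test for maximality (Lemma 12).

**Our results.** We first show that a multi-safe join arc $e$ has a unique longest multi-safe continuation. This recovers the linear verification time of [1].

**Theorem 3 (Characterisation and verification).** *For every multi-safe join arc $e$ there is a walk $M(e)$ such that the multi-safe walks starting with $e$ are exactly the prefixes of $M(e)$ that contain $e$. A walk is multi-safe if and only if it has no join arc, or its suffix starting with its first join arc is multi-safe. Multi-safety can be decided in $O(m)$ time.*

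Our main result follows by computing $M(e)$ for $O(n)$ arcs.

**Theorem 4 (Enumeration).** *There are at most $2n-2$ maximal multi-safe walks, and each has fewer than $2n$ arcs. They can be listed explicitly, without repetition, in $O(mn)$ time.*

Theorem 4 implies all three bounds of [1, Theorem 6], and improves $o\in O(n^3)$ to $o<4n^2$. The only external result in its proof is that the strongly connected components (SCCs) of a graph can be computed in $O(n+m)$ time [8].

**Notation.** A *walk* is a nonempty sequence of nodes in which consecutive nodes form arcs. Its length $|W|$ is its number of arcs, and its first and last nodes are $\mathrm{tail}(W)$ and $\mathrm{head}(W)$. Juxtaposition denotes concatenation, and a *subwalk* is a contiguous part of a walk. A *path* repeats no node.

*Closed walks* have at least one arc. A *cycle* is a closed walk that repeats no node apart from its endpoint. A walk *occurs in* a closed walk $C$ if it is a subwalk of the infinite repetition $\cdots CCC\cdots$. This is the reading needed in [1], where a multi-safe walk can be longer than every cycle (see Appendix A).

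Our assumptions on $G$ imply $n\ge2$.

## 2 Forced walks and their structure

### 2.1 Walks without join arcs

**Lemma 5 (Join-free property).** *For every node $v$ there is a path $J(v)$ from a join to $v$ that has no join arc. Every walk without join arcs that ends in $v$ is a suffix of $J(v)$, and it equals $J(v)$ if it starts at a join.*

*Proof.* Start at $v$ and, while the current node is not a join, step back to its only in-neighbour. If a node repeated, we would obtain a cycle that no other arc enters. By strong connectivity, $G$ would be this cycle, which is excluded. So we stop at a join, having traced a path $J(v)$ whose other nodes are not joins.

A walk without join arcs that ends in $v$, read backwards, makes the same steps and cannot continue past a join. ∎

### 2.2 Walks starting with a join arc

**Lemma 6 (Reachability property).** *Let $e=(x,y)$ be a join arc. In $G-e$, the node $y$ reaches every node, every node reaches $x$, and $y$ lies on a cycle.*

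*Proof.* A shortest walk from $y$ never enters $y$, and a shortest walk to $x$ never leaves $x$, so neither uses $e$. Since $y$ is a join, there is an arc $(x',y)\neq e$. Appending it to a shortest $y$-$x'$ walk gives a cycle in $G-e$. ∎

For each join arc $e=(x,y)$, fix such a cycle $Z=(z_0,\dots,z_k)$ with $z_0=z_k=y$. By definition, no node of $T(e)$ lies on $Z$.

**Theorem 1 (Prefix property, restated).** *Let $e=(x,y)$ be a join arc and let $P$ be a walk starting in $y$. A node $v$ forces $eP$ if and only if $v\in T(e)$ and $P$ is a prefix of every $y$-$v$ walk in $G-e$.*

*Proof.* ($\Leftarrow$) Let $C$ be a closed walk through $v$. Since $v\in T(e)$, it uses $e$. In the repetition of $C$, take an occurrence of $v$ and the last occurrence of $e$ before it. Between them lies a $y$-$v$ walk in $G-e$, which starts with $P$. So $eP$ occurs in $C$.

($\Rightarrow$) Every cycle through $v$ contains $e$, so $v\in T(e)$. We claim that

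$$\text{for every } y\text{-}v \text{ walk } Q \text{ in } G-e,\ \text{ one of } P,Q \text{ is a prefix of the other.}\tag{$*$}$$

Indeed, by Lemma 6 there is a $v$-$x$ walk $R$ in $G-e$. The closed walk $eQR$ passes through $v$, so $eP$ occurs in it. It uses $e$ exactly once, so this occurrence starts at that $e$, which proves $(*)$.

Now fix any $y$-$v$ walk $Q$ in $G-e$. Apply $(*)$ to the walk that goes $|P|$ times around $Z$ and then follows $Q$. This shows that $P$ stays on $Z$, so $P$ does not contain $v$. Hence $Q$ is not a prefix of $P$, and by $(*)$, $P$ is a prefix of $Q$. ∎

**Corollary 7 (Cycle property).** *Let $e$ be a join arc. If some node forces $eP$, then $P=(z_0,\dots,z_j)$ for some $j<k$.*

*Proof.* Let $v$ force $eP$, and let $Q$ be a $y$-$v$ path in $G-e$, which exists by Lemma 6. By Theorem 1, $P$ is a prefix of both $Q$ and $ZQ$. As a prefix of $Q$ it repeats no node, so it ends before $Z$ closes. ∎

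## 3 A linear-time verifiable characterisation of multi-safe walks

Subwalks of multi-safe walks are multi-safe by definition. We use this without further mention.

**Lemma 8 (Multi-safety and forcing).**

1. *A walk is multi-safe if and only if some node forces it.*
2. *If $W$ is multi-safe, then so is $J(\mathrm{tail}(W))\,W$. In particular, every walk without join arcs is multi-safe.*

*Proof.* (1) If $v$ forces $W$, then $W$ occurs in any member of a cover that contains $v$. If no node forces $W$, choose for each node a closed walk through it in which $W$ does not occur. These walks form a cover.

(2) In the repetition of a closed walk, each occurrence of a node $v$ is the end of a copy of $J(v)$, because a non-join can be entered in only one way. This proves the first claim. Since the one-node walk $(v)$ is multi-safe, so are $J(v)$ and its suffixes, and Lemma 5 gives the second claim. ∎

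Let $e=(x,y)$ be a join arc, and write $Z_j=(z_0,\dots,z_j)$. By Lemma 8 and Corollary 7, every multi-safe walk starting with $e$ is $eZ_j$ for some $j<k$. If $e$ is multi-safe, let $M(e)$ be the longest of these walks. The others are its prefixes, and $|M(e)|\le k\le n$.

For $0\le i<k$, call an arc $(z_i,u)$ of $G-e$ an *exit at $z_i$* if $u\ne z_{i+1}$. Algorithm 1 follows $Z$ until the exits seen so far reach all of $T(e)$.

```
Algorithm 1: Longest(e)
Input:  a join arc e = (x, y).
Output: M(e), or "not multi-safe".

1  compute T(e) from the SCCs of G − e
2  if T(e) is empty, return "not multi-safe"
3  find a cycle (z_0, ..., z_k) in G − e with z_0 = z_k = y
4  for j = 0, 1, 2, ...
5      mark all nodes reachable in G − e from the head of an exit at z_j
6      if all nodes of T(e) are marked, return (x, z_0, ..., z_j)
```

**Lemma 9 (Longest continuation).** *Algorithm 1 is correct and runs in $O(m)$ time.*

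*Proof.* For $0\le j\le k$, let $X_j$ be the set of nodes reachable in $G-e$ from the head of an exit at one of $z_0,\dots,z_{j-1}$. Thus $X_0=\emptyset$, and after round $j$ the marked nodes are exactly $X_{j+1}$.

Let $v\in T(e)$. Since $v$ is not on $Z$, a $y$-$v$ walk in $G-e$ fails to start with $Z_j$ exactly when it follows $Z$ to some $z_i$ with $i<j$ and takes an exit there. Such a walk exists if and only if $v\in X_j$. By Theorem 1 and Lemma 8,
$$eZ_j\text{ is multi-safe}\iff T(e)\not\subseteq X_j .$$
The case $j=0$ justifies line 2. As $eZ_k$ is not multi-safe, the loop stops in some round $j<k$. At that point $eZ_j$ is multi-safe and $eZ_{j+1}$ is not, so $eZ_j=M(e)$.

The set $T(e)$ consists of the one-node SCCs of $G-e$ without a self-loop, so line 1 takes $O(m)$ time. Line 3 is one breadth-first search. After each round, no arc of $G-e$ leads from a marked node to an unmarked one, so the search in line 5 can stop at marked nodes. Over all rounds, each arc is therefore examined at most once as an exit and once by the search. A counter of the unmarked nodes of $T(e)$ implements line 6. ∎

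*Proof of Theorem 3.* The walk $M(e)$ was constructed above. A walk without join arcs is multi-safe by Lemma 8. Any other walk can be written as $W_1W_2$, where $W_2$ starts with the first join arc $e$. By Lemma 5, $W_1$ is a suffix of $J(\mathrm{tail}(e))$. So by Lemma 8, $W_1W_2$ is multi-safe if and only if $W_2$ is.

In particular, a multi-safe walk has at most $(n-1)+n$ arcs, and longer walks can be rejected at once. For the remaining walks, we run Algorithm 1 on $e$ and compare $W_2$ with the result. ∎

## 4 Enumeration of all maximal multi-safe walks

We first bound the number of arcs on which Algorithm 1 has to be run.

**Lemma 10 (Number of multi-safe arcs).** *In $O(m)$ time one can find a set $F$ of at most $2n-2$ arcs that contains every multi-safe arc and at least one outgoing arc of every node.*

*Proof.* Let $F$ be the union of a spanning out-tree and a spanning in-tree with a common root. Then $(V,F)$ is strongly connected and $n\ge2$, so it has a closed walk through all nodes. This walk alone is a cover of $G$, and it leaves every node. ∎

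Let $A\subseteq F$ be the set of multi-safe join arcs. By Lemma 8, an arc is multi-safe if and only if it is in $A$ or is not a join arc. Call a node *terminal* if no multi-safe arc leaves it. The *candidates* are the walks
$$K(e)=J(\mathrm{tail}(e))\,M(e)\quad\text{for } e\in A,\qquad\qquad K(v)=J(v)\quad\text{for terminal } v .$$
A candidate determines its index, which is its first join arc, or its last node if it has no join arc. In particular, the candidates are pairwise distinct.

Call a multi-safe walk *right-maximal* if it is not a prefix of a longer multi-safe walk.

**Lemma 11 (Candidates).** *The candidates are exactly the right-maximal multi-safe walks that start at a join.*

*Proof.* Every candidate starts at a join, and is multi-safe by Lemma 8. Let $W$ be any multi-safe walk that starts at a join.

Suppose that $W$ has a first join arc $e$. The part before $e$ is $J(\mathrm{tail}(e))$ by Lemma 5, and the rest is a prefix of $M(e)$. So $W$ is a prefix of $K(e)$. The same holds for every multi-safe extension of $W$ to the right. Hence $W$ is right-maximal if and only if $W=K(e)$.

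Otherwise $W=J(v)$ with $v=\mathrm{head}(W)$, by Lemma 5. For an arc $f$ leaving $v$, Lemma 8 shows that $Wf$ is multi-safe if and only if $f$ is. Hence $W$ is right-maximal if and only if $v$ is terminal. ∎

For $e\in A$, let $M'(e)$ be $M(e)$ with its first arc removed.

**Lemma 12 (Maximality).** *The maximal multi-safe walks are exactly the candidates that are not equal to $M'(e)$ for any $e\in A$.*

*Proof.* A maximal multi-safe walk is right-maximal, and it starts at a join by Lemma 8(2). So it is a candidate. It is not $M'(e)$, which is a subwalk of the longer multi-safe walk $M(e)$.

Conversely, let $K$ be a candidate that is not maximal. Then $K$ can be extended by one arc to a multi-safe walk. Since $K$ is right-maximal, this walk has the form $eK$. Since $K$ starts at a join, $e\in A$, and so $eK$ is a prefix of $M(e)$. Thus $K$ is a prefix of the multi-safe walk $M'(e)$, and right-maximality gives $K=M'(e)$. ∎

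```
Algorithm 2: MaximalMultiSafe(G)
Output: all maximal multi-safe walks of G.

1  compute F as in Lemma 10
2  run Algorithm 1 on every join arc of F, obtaining A and the walks M(e)
3  write down the candidates, each stored under its index
4  for each e in A, delete M'(e) from the candidates if it is one of them
5  return the remaining candidates
```

**Theorem 4 (Enumeration, restated).** *There are at most $2n-2$ maximal multi-safe walks, and each has fewer than $2n$ arcs. They can be listed explicitly, without repetition, in $O(mn)$ time.*

*Proof.* By Lemma 12, Algorithm 2 returns every maximal multi-safe walk exactly once, and nothing else.

To count the candidates, assign $K(e)$ to the arc $e\in F$, and assign $K(v)$ to an arc of $F$ leaving $v$. The arcs of the first kind are multi-safe and those of the second kind are not, so the assignment is injective. Hence there are at most $|F|\le2n-2$ candidates. Each has at most $(n-1)+n$ arcs.

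Lines 1 and 2 take $O(mn)$ time by Lemmas 9 and 10. In line 3, one scan of the arcs finds the terminal nodes, and each candidate is written in $O(n)$ time. In line 4, the walk $M'(e)$ can equal only one candidate: the one stored under its first join arc, or under its last node if it has no join arc. Finding and comparing that candidate takes $O(n)$ time. The total is $O(mn+n^2)=O(mn)$. ∎

## 5 Conclusions and future work

We proved that a multi-safe walk starting with a join arc follows a cycle that avoids this arc (Theorem 1 and Corollary 7). One SCC computation and two searches therefore find the longest such walk (Lemma 9), and comparing at most $2n-2$ pairs of walks settles maximality (Lemma 12). This gives a self-contained proof of the enumeration theorem of [1].

It is asked in [1] whether the $O(mn)$ bound on the total length is attained. For maximal multi-safe walks, Theorem 4 and Appendix A show that the worst case is $\Theta(n^2)$. So the bound is attained on some graphs with $m=O(n)$, and is not attained when $m/n\to\infty$.

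Our argument does not answer the question from [1] of whether these walks can be listed in $O(m+o)$ time. Even $O(m+n^2)$ would be of interest, and for that it suffices to speed up line 2 of Algorithm 2.

## A  A graph with quadratic output

Extremal graphs of the following kind appear in [3, 6]. For $t\ge2$, take a path $(a_1,\dots,a_t)$ and nodes $b_1,\dots,b_t$ with arcs $(a_t,b_i)$ and $e_i=(b_i,a_1)$. Then $n=2t$ and $m=3t-1$.

The only join is $a_1$, and $T(e_i)=\{b_i\}$. On a cycle of $G-e_i$ starting in $a_1$, the first exits are at $a_t$, and one of them leads to $b_i$. So $M(e_i)=(b_i,a_1,\dots,a_t)$.

No node is terminal, and $M'(e_i)=(a_1,\dots,a_t)$ is not a candidate. By Lemma 12, the maximal multi-safe walks are
$$(a_1,\dots,a_t,\,b_i,\,a_1,\dots,a_t),\qquad i=1,\dots,t.$$
Each has $2t$ arcs, whereas every cycle has $t+1$ arcs. Their total length is $2t^2=n^2/2$.
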